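\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\tC}{\mathscr{C}}
\newcommand{\es}{\varnothing}
\newcommand{\fork}{3\underline{5}3}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\title{Classification of del Pezzo surfaces with $\frac1k(1,1)$-singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the del Pezzo surfaces all of whose singular points are of type $\frac1k(1,1)$, where $k\ge3$ may vary from point to point. Apart from explicit series with at most two singular points, they form exactly 258 equisingular deformation families. Of these, 110 have no floating $(-1)$-curves.
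\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main theorem}

All varieties are complex. By a \emph{del Pezzo surface} we mean a normal projective surface $X$ with $-K_X$ ample. We say that $X$ is \emph{of type $\tC$} if each of its singular points is a $\frac1k(1,1)$-point for some $k\ge3$, called the \emph{weight} of the point. A $(-1)$-curve in the smooth locus of $X$ is \emph{floating}. A \emph{family} is an equisingular deformation class.

Miura \cite{Mi19} showed that there are 39 types of such surfaces if all weights are at most $4$ and there are no floating curves, and he proposed the study of weights $k\ge5$. We remove both hypotheses. The symbols in the theorem are explained in Notation \ref{nota}.

\begin{thm}\label{main}
A singular del Pezzo surface of type $\tC$ belongs to exactly one of the following families, and each of these families exists.
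\begin{enumerate}
\item[(0)] \emph{The series:} the blow-up of $\pr(1,1,k)$ at $j$ general points, $0\le j<(k+2)^2/k$; the surfaces $B_k$; the surfaces $X(k,l)$. Here $3\le k\le l$.
\item[(1)] The $171$ \emph{chain} families of Table \ref{chains}.
\item[(2)] The $57$ \emph{cycle} families of Table \ref{cycles}.
\item[(3)] The $8$ \emph{tripod} families: $T(4;3,3,3)$; $T(5;3,3,3a)$ for $a=3,4,5$; and $T(3;\fork)$ blown up at $0,1,2$ or $3$ general points.
\item[(4)] The $6$ \emph{theta} families:
\begin{gather*}
X(4,4;3,3,343),\quad X(3,5;3,33,33),\quad X(4,5;33,33,33),\\
X(5,5;33,33,33),\quad X(5,5;33,33,343),\quad X(5,5;3,33,35353).
\end{gather*}
\item[(5)] The $16$ families obtained by blowing up a general point on the cycles
\[
3333,\quad 3333a,\quad 33333a,\quad 33343m,\quad 3333m3m',\quad 333m353m',\quad 333353535,
\]
where $a\in\{3,4,5\}$ and $m,m'\in\{4,5\}$.
\end{enumerate}
Among the $258$ families in {\rm(1)--(5)}, exactly $110$ have no floating curves: $67$ chains, $32$ cycles, $5$ tripods and the $6$ thetas.
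\end{thm}

In all tables, $a,a'\in\{3,4,5\}$ and $m,m',\ldots\in\{4,5\}$.

\begin{table}[htb]
\caption{Bridges, up to reversal}\label{bridges}
\begin{tabular}{c|c|l}
$w$&$e(w)$&spare leaves\\ \hline\hline
$\es$&0&one at position 0\\
$a$&2&$a-2$ at position 1\\
$3a$&3&$a-3$ at position 2\\
$3m3$&4&$m-4$ at position 2\\
$m3m'$&3&$m-4$ at position 1, $m'-4$ at position 2\\
$353m$&4&$m-4$ at position 3\\
$35353$&5&none\\
$53535$&3&none
\end{tabular}
\end{table}

\begin{table}[htb]
\caption{Chains (words up to reversal)}\label{chains}
\begin{tabular}{c|c|c|c|c}
word&$(p;u,v)$&words&families&no floating curves\\ \hline\hline
$3a$&$(1;3,a)$&3&22&5\\
$a3a'$&$(1;a-1,a'-1)$&6&36&9\\
$3m3$&$(m-2;2,2)$&2&11&4\\
$a3m3$&$(m-3;a-2,2)$&6&33&13\\
$a353a'$&$(1;a-2,a'-2)$&6&27&7\\
$353m3$&$(1;2,1)$&2&8&2\\
$a35353$&$(1;a-3,2)$&3&11&4\\
$a33a',\ a343a',\ 34343$&$p=0$&13&13&13\\
$a35343,\ a35353a',\ 3535353$&$p=0$&10&10&10
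\end{tabular}
\end{table}

\begin{table}[htb]
\caption{Cycles (cyclic words up to rotation and reversal)}\label{cycles}
\small
\begin{tabular}{c|c|c|l}
length&words&families&no floating curves\\ \hline\hline
2, 3, 4&all admissible words&3, 3, 6&none\\
5&all admissible words&6&$33333$\\
6&all admissible words&13&$33333a,\ 333434,\ 33m33m',\ 343434$\\
7&$3333m3m',\ 33m3m'3m''$&9&all except $335353a$\\
8&$333m353m',\ 3m3m'3m''3m'''$&9&all\\
9&$333353535,\ 33m35353m'$&4&all\\
10&$3m3m'353535$&3&all\\
12&$353535353535$&1&all
\end{tabular}
\end{table}

\begin{notation}\label{nota}
We describe $X$ through its minimal resolution $Y$. The exceptional curves of $Y\to X$ are called \emph{vertices}, so a vertex of weight $k$ is a $(-k)$-curve. A word, or cyclic word, in the letters $3,4,5$ is \emph{admissible} if, of any two adjacent letters, at least one is $3$.

\noindent$\bullet$ $B_k$: here $Y$ is the blow-up of $\pr^2$ at $k+1$ points of a line.

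\noindent$\bullet$ $X(k,l;w_1,\dots,w_r)$: here $Y$ has a $\pr^1$-fibration whose horizontal vertices are two sections $C_1,C_2$ of weights $k,l$. The singular fibers are $r$ bridges with words $w_j$, and $k+l-\sum e(w_j)\ge0$ separating fibers. The words $kw_jl$ must be admissible. For $r=0$ we write $X(k,l)$.

A \emph{separating fiber} consists of two $(-1)$-curves, one meeting $C_1$ and the other meeting $C_2$. A \emph{bridge} with word $w$ contains a chain $E_0,V_1,E_1,\dots,V_s,E_s$ from $C_1$ to $C_2$, where the $E_i$ are $(-1)$-curves and the $V_i$ are vertices whose weights spell $w$. Its other components are $(-1)$-curves, called \emph{spare leaves}. The components of multiplicity one of the chain have \emph{positions} $0,1,\dots,e(w)$, in order. See Table \ref{bridges}.

\noindent$\bullet$ Chains. The floating sections of $X(k,l;w)$ correspond to the pairs $(G,I)$, where $G$ is one of $p$ spare leaves and $I$ is a set of $u$ of the $u+v$ separating fibers (Proposition \ref{chainprop}). For $kwl=35353$ two vertices carry a spare leaf; reversal exchanges them, and we use the first. A \emph{chain with word $kwl$} is obtained by contracting $b\ge0$ disjoint floating sections. There is one family with $b=0$. If $p>0$, there is one with $b=1$, and one for each of the following choices:
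\begin{itemize}
\item[($\alpha$)] the same $G$, and sets $I$ containing a common $(u-1)$-set, with $u\ge1$ and $2\le b\le v+1$;
\item[($\beta$)] the same $G$, and sets $I$ inside a common $(u+1)$-set, with $3\le b\le u+1$;
\item[($\gamma$)] the same $I$, and different $G$, with $2\le b\le p$.
\end{itemize}
For a palindrome other than $35353$ we omit ($\beta$), because reversal turns it into ($\alpha$).

\noindent$\bullet$ Cycles. These are the surfaces $X(k,l;w_1,w_2)$. The cyclic word is $k\,w_1\,l\,\overline{w_2}$, where the bar denotes reversal. There is one family for each word in Table \ref{cycles}.

\noindent$\bullet$ $T(k;w_1,\dots,w_r)$: the only horizontal vertex is a section of weight $k$. There are $r$ singular fibers. They have the shapes of the bridges $w_j$, and the section meets $E_0$. The symbol $\fork$ denotes a fiber of shape $353$ which the section meets in its spare leaf instead.
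\end{notation}

Let $n$ be the number of singular points, $n_k$ the number of weight $k$, and $h=h^0(-K_X)$. Then $h=b+2$ for chains, $h=4-j$ for $T(3;\fork)$ blown up at $j$ points, $h=1$ for cycles and the other tripods, and $h=0$ in (4) and (5). In (1)--(5),
\[
K_X^2=h-1+\frac{n_3}3-\frac{n_5}5,\qquad \rho(X)=11-h-n_3+n_5 .
\]
The list gives the following bounds, all of which are attained.

\begin{corollary}
A del Pezzo surface of type $\tC$ has at most $12$ singular points, and exactly one surface has $12$. Moreover $n_3\le6$, $n_4\le4$ and $n_5\le6$. If some weight is at least $6$, there are at most two singular points.
\end{corollary}

We do not list the equisingular families with $A_1$-points. Up to $\Q$-Gorenstein deformation, however, the weight $2$ is covered as well.

\begin{corollary}\label{qG}
Consider del Pezzo surfaces with $\frac1k(1,1)$-points of arbitrary weights $k\ge2$, up to $\Q$-Gorenstein deformation through del Pezzo surfaces with cyclic quotient singularities. The classes correspond bijectively to the ten smooth families and the families of Theorem \ref{main} with $n_4=0$. Exactly $120$ of the latter lie in {\rm(1)--(5)}.
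\end{corollary}

\subsection{Known results and this work}

\subsubsection{Gorenstein index}
Log del Pezzo surfaces of index two were classified in \cite{AN06,Na07}, and those of index three in \cite{FY17}. In Theorem \ref{main} the index is unbounded in (0) and divides $30$ in (1)--(5).

\subsubsection{Types of singularities}
Corti and Heuberger \cite{CH17} found the 29 families in which all weights are $3$. They arranged them in cascades of blow-ups, following Reid and Suzuki \cite{RS03}. Cavey and Prince \cite{CP20} treated a single point of any weight. Cavey and Kutas \cite{CK17} classified, up to mutation, the Fano polygons whose residual points have weights $3$ and $6$, or weight $5$ alone. As we recall it, the thesis of Kutas \cite{Ku21} also covers surfaces all of whose weights are large, and we claim no novelty for that case. The main new cases here are those in which the weights $3$ and $5$ occur together.

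Our proof does not use the list of \cite{Mi19}, and it recovers that list. With weights at most $4$ and no floating curves we get 19 chains, 9 cycles, one tripod, one theta, seven members of the series and two smooth surfaces, which makes 39. The other 80 families without floating curves in (1)--(5) have a point of weight $5$.

\subsubsection{Picard number}
In Picard number one, Palka and Pe{\l}ka \cite{PP24} organize the classification by the \emph{height}, the least degree of the exceptional divisor on the fibers of a $\pr^1$-fibration. Theorem \ref{fib} shows that surfaces of type $\tC$ have height at most two, in any Picard number. We also use anticanonical cycles and their toric models, in the spirit of \cite{GHK15}.

\subsection{Preliminary}

Let $X$ be of type $\tC$, with minimal resolution $\pi:Y\to X$ and vertices $C_i$ of weights $k_i$. Put
\[
C=\sum C_i,\qquad L=-K_Y-\sum\Bigl(1-\frac2{k_i}\Bigr)C_i=-\pi^*K_X .
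\]
We call $(Y,C)$ a \emph{del Pezzo pair}. Two surfaces are in the same family if their pairs are connected by smooth deformations of del Pezzo pairs. Being a del Pezzo pair is an open condition, since it says that $L-\varepsilon C$ is ample for small $\varepsilon>0$. We often use the fact that a smooth rational curve of square at least $-1$ survives in small deformations of $Y$.

\begin{definition}
A $(-1)$-curve $E\subset Y$ is \emph{floating}, a \emph{tail} or a \emph{link} if $C\cdot E=0$, $1$ or $2$, respectively. The surface is \emph{reduced} if it has no floating curves and no tails on vertices of weight at least $4$.

A \emph{fibration} is a $\pr^1$-fibration of $Y$. We write $F$ for its fiber and put $d=C\cdot F$. It is \emph{good} if its horizontal vertices are one or two sections.
\end{definition}

Besides standard surface theory, we use the following results.
\begin{itemize}
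\item A projective surface with log canonical singularities and big $-K$ has no local-to-global obstructions to deformations \cite[Proposition 3.1]{HP10}.
\item For a del Pezzo surface with cyclic quotient singularities, the $\Q$-Gorenstein deformation functor is unobstructed, and it is smooth over the product of the local ones \cite[Lemma 6]{ACC16}.
\item The surfaces with one singular point in Theorem \ref{main}(0) are del Pezzo \cite{CH17,CP20}.
\end{itemize}

\subsection{The strategy for the proof of the main theorem}\

\noindent\textbf{Step 1: Singular fibers.} The weights at the ends of a link are very restricted. This leaves ten shapes for a fiber containing a vertex (Section \ref{sec2}).

\noindent\textbf{Step 2: Good fibrations.} Every singular surface other than $B_k$ has a good fibration (Section \ref{sec3}). This replaces the minimal model programs of \cite{CH17,Mi19}.

\noindent\textbf{Step 3: Candidates.} We find the reduced surfaces, then their blow-ups on vertices, and then the blow-ups at smooth points (Section \ref{sec4}).

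\noindent\textbf{Step 4: Existence.} We write $L$ as a suitable effective divisor (Section \ref{sec5}).

\noindent\textbf{Step 5: Distinction.} The configuration of negative curves separates the families (Section \ref{sec6}).

\section{Negative curves and singular fibers}\label{sec2}

\subsection{Basic properties}

Part (1) of the next lemma extends the lemma on $T$-lines in \cite{Mi19}, credited there to Fukuoka.

\begin{lemma}\label{basic}
Let $(Y,C)$ be a del Pezzo pair.
\begin{enumerate}
\item A negative curve other than a vertex is floating, a tail or a link. The ends of a link have weights $(3,3)$, $(3,4)$ or $(3,5)$. In the first case they may be the same vertex.
\item We have $h=h^0(-K_Y-C)=1+K_Y^2+\sum(k_i-3)$ and $K_X^2=h-1+\sum(4/k_i-1)$. In particular, $h=0$ implies $n_3\ge4$.
\item Contracting a floating curve, or a tail on a vertex of weight at least $4$, gives a del Pezzo pair. The image point lies on no $(-1)$-curve.
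\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $E\not\subset C$, then $-K_Y\cdot E\ge L\cdot E>0$. So a negative curve $E$ is a $(-1)$-curve, and $\sum(1-2/k_i)C_i\cdot E<1$.

(2) The divisor $\lfloor L\rfloor=-K_Y-C$ has degree $2$ on each vertex. Hence it has the same cohomology as $-K_X$. Now apply Kawamata--Viehweg vanishing on $X$ and Riemann--Roch on $Y$. The second formula follows from $K_X^2=K_Y^2+\sum(k_i-2)^2/k_i$.

(3) The contraction descends to $X$, and on surfaces the birational image of an ample divisor is ample. The last assertion follows from (1).
\end{proof}

\begin{lemma}\label{const}
In a deformation of del Pezzo pairs, the classes of the negative curves are locally constant. Hence so are the fibrations, together with the configurations of their singular fibers.
\end{lemma}

\begin{proof}
We may assume $\rho(Y)\ge3$. By the cone theorem, the effective cone of the central surface $Y_0$ is spanned by finitely many negative curves. These all deform to the nearby surfaces $Y_t$. Let $E\subset Y_t$ be a $(-1)$-curve. Its class is effective on $Y_0$ by Riemann--Roch. So $E$ is a nonnegative combination of the deformed curves, and since $E^2<0$ it is one of them.
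\end{proof}

\begin{lemma}\label{ample}
Let $Y$ be a smooth rational surface and $C$ a disjoint union of $(-k_i)$-curves, $k_i\ge3$. Define $L$ by the formula above. Suppose that $L\equiv\Theta$ for an effective $\Q$-divisor $\Theta\ne0$ such that
\begin{itemize}
\item $L$ is positive on each component of $\Theta$ outside $C$, and
\item at most one component of $C$ is not in the support of $\Theta$.
\end{itemize}
Then $(Y,C)$ has arbitrarily small deformations which are del Pezzo pairs.
\end{lemma}

\begin{proof}
Since $L\cdot C_i=0$ and $C$ is negative definite, $\Theta$ is not supported on $C$. Thus $L$ is nef and big. A curve $\Gamma\not\subset C$ with $L\cdot\Gamma=0$ is negative and disjoint from $\Theta$. If it meets the remaining vertex $C_i$, then it is a $(-1)$-curve and $(k_i,C_i\cdot\Gamma)$ is $(3,3)$ or $(4,2)$. This is impossible, because $L^\perp$ is negative definite. So $\Gamma$ is a $(-2)$-curve disjoint from $C$.

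The model defined by $L$ is therefore a del Pezzo surface whose additional singularities are Du Val. By \cite{HP10} we can smooth these while deforming the other points trivially. A simultaneous resolution, after base change, gives the required deformation.
\end{proof}

\subsection{Classification of singular fibers}

A singular fiber is \emph{ordinary} if it consists of two $(-1)$-curves, and \emph{special} otherwise. The $(-1)$-curves in a special fiber are disjoint. Each meets one or two vertices of the fiber, and in the first case we call it a \emph{leaf}. A leaf has the same multiplicity as its vertex. The horizontal part of $C$ meets a special fiber only in leaves, and it meets each leaf at most once.

Contracting the $(-1)$-curves of a special fiber gives a fiber which we call its \emph{skeleton}. We label a component $V$ of the skeleton by $-V^2$ plus the number of its neighbors. The weight of $V$ is then its label plus the number of its leaves.

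For a singular fiber with $N$ components put $\delta=N-1-\sum(k_i-3)$, the sum being over its vertices. Ordinary fibers have $\delta=1$. Lemma \ref{basic}(2) gives
\begin{equation}\label{hform}
h=9+\sum_{C_i\text{ horizontal}}(k_i-3)-\sum_{\text{fibers}}\delta .
\end{equation}

\begin{proposition}\label{skel}
The skeleton of a special fiber is in Table \ref{skeletons}. Words denote chains, and $D$ consists of a component with label $5$ and three neighbors with labels $3,3,2$.
\end{proposition}

\begin{table}[htb]
\caption{Skeletons}\label{skeletons}
\begin{tabular}{c|c|c||c|c|c}
labels&multiplicities&$\delta$&labels&multiplicities&$\delta$\\ \hline\hline
0&1&3&4343&1,3,2,1&4\\
22&1,1&4&$D$&2; 1,1,2&5\\
242&1,1,1&5&25352&1,1,2,1,1&6\\
333&1,2,1&4&43534&1,3,2,3,1&4\\
2533&1,1,2,1&5&535353&1,4,3,5,2,1&4
\end{tabular}
\end{table}

\begin{proof}
A reducible skeleton arises from $22$ by blow-ups. Blowing up a node adds $1$ to two labels and inserts a $3$ between them. Blowing up any other point adds $2$ to one label and attaches a $2$.

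By Lemma \ref{basic}(1), the final labels are at most $5$, and one of any two adjacent labels is at most $3$. So at each stage we may discard a fiber with a label at least $6$, or with a $5$ adjacent to a label at least $4$. Up to reversal, the remaining moves are
\begin{gather*}
22\to242,\ 333;\qquad 242\to2533,\ 2442;\qquad 333\to2533,\ 4343,\ D;\\
2533,\ 2442\to25352;\qquad 4343\to43534,\ 53443,\ 44353;\qquad 53443,\ 44353\to535353 .
\end{gather*}
The words containing $44$ cannot be final. A skeleton with $s$ components has $\delta=5s-2-(\text{sum of the labels})$.
\end{proof}

Table \ref{bridges} follows by putting a leaf at each end of a chain in Table \ref{skeletons} and keeping the weights admissible. We shall find new fibrations by means of the next lemma.

\begin{lemma}\label{pattern}\
\begin{enumerate}
\item Suppose that three disjoint $(-1)$-curves each meet a vertex of weight $3$ once. Then the four curves form a fiber, and $d$ is the number of links among them.
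\item A chain $E_0,V_1,\dots,V_s,E_s$ of disjoint $(-1)$-curves and vertices with word $33$, $343$ or $35353$ supports a fiber with $d\le2$. The horizontal vertices are the other vertices meeting $E_0$ or $E_s$.
\item Suppose that disjoint links join at least five vertices in a cycle. Then there is a fibration as in {\rm(2)} with $d=2$. It has two sections in $C$, unless the cyclic word is $353535$.
\end{enumerate}
\end{lemma}

\begin{proof}
The configurations in (1) and (2) contract to a smooth rational curve of square zero, and their outer $(-1)$-curves have multiplicity one. In (3) the word contains $33$ or $343$, or else it alternates between $3$ and $5$ and contains $35353$. The two neighbors of this subword are distinct except for $353535$.
\end{proof}

\subsection{Types of good fibrations}

Consider a good fibration with a section $C_1$ of weight $k$. Contracting each fiber onto the component that meets $C_1$ gives a morphism $Y\to\F_k$. We write $\sigma$ for the negative section of $\F_k$ and $\sigma_\infty$ for a section disjoint from it. The \emph{position} of a fiber component of multiplicity one is the number of blow-ups needed to extract it from $\F_k$. For bridges this agrees with Notation \ref{nota}.

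The \emph{type} of the fibration records the weights of the sections, the weighted dual graphs of the singular fibers, and the components met by the sections. Pairs of a given type are obtained by a prescribed sequence of blow-ups, with centers varying in an irreducible variety. The del Pezzo condition is open, so \emph{each type gives at most one family}.

If there is a second section $C_2$, of weight $l$, let $e$ be the position at which it meets a given fiber. Its image in $\F_k$ has square $k$. Together with \eqref{hform} this gives
\begin{equation}\label{eform}
\sum e=k+l,\qquad h=3-\sum(\delta-e).
\end{equation}
Separating fibers have $\delta-e=0$, and bridges have $\delta-e=1$.

On $X(k,l;w_1,\dots,w_r)$ let $P_j$ be the reduced chain of the $j$th bridge. Then
\begin{equation}\label{anti}
-K_Y\sim C_1+C_2+P_1+\dots+P_r+(2-r)F .
\end{equation}
Indeed, start from the union of $\sigma$, $\sigma_\infty$ and $r$ fibers. The chains arise by blowing up nodes of this divisor, and the spare leaves and separating fibers by blowing up smooth points of it.

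\begin{lemma}\label{sections}\
\begin{enumerate}
\item Suppose that $d=1$. Choose a component of multiplicity one in each singular fiber, with positions adding up to $k+1$. Then some $(-1)$-section disjoint from $C_1$ meets these components.
\item On $X(k,l;w_1,\dots,w_r)$ choose a position $0\le i_j\le e$ in each singular fiber, with $\sum i_j=k$. Choose also a spare leaf $G$ attached at one of these positions. Then there is a unique $(-1)$-section, disjoint from $C_1$ and $C_2$, which meets $G$ and meets the chains of the other fibers at the chosen positions. Two distinct such sections have intersection number $k-\sum\min(i_j,i_j')$, minus $1$ if $G=G'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take the centers leading to the chosen components on the strict transforms of $\sigma_\infty$. This gives one pair of the same type with such a section. The section survives on the general pair of this type, and Lemma \ref{const} applies.

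(2) Let the image of $C_2$ in $\F_k$ be $y=0$, and let the linear form $t_j$ define the $j$th singular fiber. The sections disjoint from $C_1$ and $C_2$ with the chosen positions are the curves $y=c\prod t_j^{i_j}$, $c\ne0$. They have square zero before the spare leaves are extracted. Exactly one passes through the center of $G$, and it becomes a $(-1)$-curve by Lemma \ref{basic}. The intersection numbers are read off from the equations.
\end{proof}

\section{Existence of good fibrations}\label{sec3}

\begin{thm}\label{fib}
A singular del Pezzo surface of type $\tC$ other than $B_k$ has a good fibration.
\end{thm}

The surface $Y$ is rational and is not $\pr^2$, so it has some fibration. The theorem follows from the four claims below. We write $H$ for the horizontal part of $C$, and we use three observations.
\begin{itemize}
\item If $d\ge3$, then $(-K_Y-C)\cdot F<0$. Hence $h=0$ and $n_3\ge4$.
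\item By adjunction, a smooth rational bisection of $\F_q$ has square $4$, and $q\le1$. For $q=1$ it is disjoint from the negative section.
\item A smooth rational trisection occurs only on $\F_0$, as a section of the other ruling.
\end{itemize}

\begin{claim}
If $d\ge4$, there is a fibration with $d\le3$.
\end{claim}

\begin{proof}
Since $L\cdot F>0$, there is a horizontal vertex of weight $3$. Let $A$ be any such vertex. By Lemma \ref{pattern}(1) we may assume that there are no three disjoint $(-1)$-curves each meeting $A$ once.

The leaves of a special fiber have total multiplicity at least $4$. By Table \ref{skeletons} there are two possibilities:
\begin{itemize}
\item[(a)] the weights are $4$, $5$, $35$ or $535$, and all leaves have multiplicity one;
\item[(b)] the weights are $353$ on the skeleton $333$, with two leaves of multiplicity two.
\end{itemize}
In both cases $\delta\le4$, so \eqref{hform} gives at least three singular fibers. Every special fiber has a leaf meeting $A$ once. Hence some ordinary fiber has no component meeting $A$ exactly once. It follows that $d=4$ and that $A\cdot F$ is even. Thus at most two vertices of weight $3$ are horizontal, and at least two are vertical.

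A fiber of kind (a) has two leaves meeting $A$, so it would be the only special fiber. But it contains at most one vertex of weight $3$. So all special fibers are of kind (b). If $A\cdot F=4$, there is only one of them and $n_3=3$, a contradiction. Hence $A\cdot F=2$.

Contract to a Hirzebruch surface, keeping $A$ smooth. A fiber of kind (b) raises $A^2$ by $3$. An ordinary fiber raises it by $1$ if its components meet $A$ once each, and by $0$ otherwise. By our assumption at most two fibers contribute. But $A^2$ must rise from $-3$ to $4$, a contradiction.
\end{proof}

\begin{claim}
If $d=3$, there is a fibration with $d\le2$.
\end{claim}

\begin{proof}
Since $-K\cdot F=2$, the $(-1)$-curves in any singular fiber of a ruled surface have total multiplicity at least two. So one of them meets $H$ at most once. Contracting such curves repeatedly, we obtain $Y\to Z=\F_q$ such that the image of $H$ is smooth.

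Let $V_1,\dots,V_s$ be the vertices which survive as fibers of $Z$. Every point of $H\cap V_i$ in $Z$ is blown up in $Y$. Suppose that three of the $V_i$ are joined in pairs by links which are sections. Then two of them have weight $3$. Adding a $(-1)$-curve from each of their fibers, we can apply Lemma \ref{pattern}(2), and we are done. We refer to this situation as $(*)$.

\noindent\textbf{Case 1: $H$ consists of three sections.}
Then $Z=\F_0$, and the other ruling has $d=s$. If $s\ge3$, the three sections and three special fibers give a cycle of at least six vertices. Apply Lemma \ref{pattern}(3).

\noindent\textbf{Case 2: $H$ is irreducible.}
Then $Z=\F_0$, and the horizontal vertices for the other ruling are the sections $H,V_1,\dots,V_s$. By Case 1 we may assume $s\ge3$. The line of the other ruling through a point of $H\cap V_i$ is negative on $Y$ and is not a vertex. So it contains no further center, and it meets every $V_j$ with $j\ne i$. Thus $(*)$ holds.

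\noindent\textbf{Case 3: $H=S+B$, with a section $S$ and a bisection $B$.}
Then $Z=\F_1$ and $S$ is the negative section. Contract $S$, so that $B$ becomes a conic and the $V_i$ become lines in $\pr^2$. Choose $p_i\in B\cap V_i$.

If $s\ge4$, the line $p_ip_j$ gives a $(-1)$-curve meeting all the remaining $V$'s, and $(*)$ holds.

If $s\le3$, take the pencil of lines through $p_1$, or through any center on $B$ if $s=0$. Its horizontal vertices are all sections. They are $B,V_2,\dots,V_s$, and possibly the first exceptional curve over $p_1$. By Case 1 we are done unless $s=3$ and this exceptional curve is a vertex.

In that case the leaves met by $H$ in the first fiber are not all on one vertex. Otherwise that vertex would be $V_1$, by the smoothness of $H$ in $Z$, and the curve over $p_1$ would be a leaf. So $S$, $B$ and the first two fibers give a cycle of at least five vertices. Apply Lemma \ref{pattern}(3).
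\end{proof}

\begin{claim}
If $H$ is an irreducible bisection, there is a good fibration.
\end{claim}

\begin{proof}
We choose a surviving component in each singular fiber so that $H$ stays smooth. There are three kinds of fibers.
\begin{itemize}
\item[(a)] The fiber is ordinary and $H$ meets one component twice. We keep that component.
\item[(b)] $H$ meets two $(-1)$-curves of multiplicity one. We keep either one of these, or the component adjacent to it.
\item[(c)] $H$ meets a leaf of multiplicity two. The skeleton is $333$, $4343$ or $D$. We keep either of its two components of multiplicity one.
\end{itemize}
In (b) and (c) the two options differ by an elementary transformation centered on $H$, which exchanges $\F_0$ and $\F_1$. Such a fiber exists because $H^2<0$. By the Hurwitz formula, at most two fibers are of kind (c).

If at most one fiber is of kind (c), we can reach $\F_0$ with at most one surviving vertical vertex. The other ruling is then good.

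If two fibers are of kind (c), we choose the survivors so as to reach $\F_1$. Its negative section is a link between the two surviving vertices. Changing both choices gives a link between the other two vertices of multiplicity one. In the second model the first link has square $1$, so the two links are disjoint. We obtain a cycle of at least six vertices. If there are exactly six, its word is $3m33m'3$. So Lemma \ref{pattern}(3) gives a good fibration.
\end{proof}

\begin{claim}
If $d=0$, then there is a good fibration or $X=B_k$.
\end{claim}

\begin{proof}
There are one or two special fibers, since by \eqref{hform} three would force $h=0$ and $n=3$. Contract to $\F_q$, keeping a vertex in each special fiber. The negative section is not a vertex, so $q\le1$. If $q=0$, the other ruling is good. If some fiber is ordinary or has a reducible skeleton, we can change its survivor to reach $q=0$.

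Otherwise each singular fiber is one vertex with its leaves, and we pass from $\F_1$ to $\pr^2$. With one such fiber, $X=B_k$. With two, the pencil of lines through the image of a leaf has $d=1$.
\end{proof}

\section{Candidates of del Pezzo surfaces of type $\tC$}\label{sec4}

\begin{thm}\label{cand}
Every singular del Pezzo surface of type $\tC$ occurs in the list of Theorem \ref{main}. Each entry of the list describes at most one family.
\end{thm}

If $n=1$, Theorem \ref{fib} shows that $X$ is $B_k$ or a blow-up of $\pr(1,1,k)$ at $j$ smooth points. The inequality $K_X^2>0$ gives the bound on $j$. From now on $n\ge2$.

\subsection{Chains and cycles}

A \emph{boundary} is an anticanonical cycle of smooth rational curves in which all the vertices alternate with $n$ other curves $R_1,\dots,R_n$. If there is a boundary, then
\begin{equation}\label{Lbd}
L\equiv\sum\frac2{k_i}C_i+\sum R_i .
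\end{equation}
A $(-1)$-curve outside the boundary meets it exactly once, so every link is one of the $R_i$. Suppose that two vertices are sections of a fibration. Then the two remaining arcs of the boundary are vertical. Each arc is a smooth fiber or the chain of a bridge, and all other singular fibers are separating.

We call $X$ \emph{open} if some member of its family has a boundary with $R_i^2\ge0$ for some $i$.

\begin{proposition}\label{chainprop}
An open surface is $X(k,l)$ or one of the chains in Table \ref{chains}.
\end{proposition}

\begin{proof}
Let $b=R_n^2\ge0$, and blow up $b$ general points of $R_n$. By \eqref{Lbd} and Lemma \ref{ample}, a small deformation of the result is a del Pezzo pair. Contracting the $b$ exceptional curves on it gives a member of the family of $X$.

On the blown-up surface, $R_n$ is a fiber and its two neighbors are sections. If the other arc is a smooth fiber, then $b=0$ by the Hodge index theorem, and we get $X(k,l)$. Otherwise we get $X(k,l;w)$ with $b$ disjoint floating sections. The admissible words $kwl$ with $w$ in Table \ref{bridges} are the 51 words of Table \ref{chains}.

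By \eqref{anti}, a floating section is disjoint from the chain of the bridge. So it meets a spare leaf $G$, attached at some position $i$, and it is one of the sections of Lemma \ref{sections}(2). Let $I$ be the set of separating fibers where it has position $1$. Then $I$ has $u=k-i$ elements, and its complement has $v=l-e(w)+i$ elements. This gives the second column of the table.

By the intersection formula, $(G,I)$ and $(G',I')$ are disjoint in exactly two cases:
\begin{itemize}
\item $G=G'$ and $|I\setminus I'|=1$;
\item $G\ne G'$ are on the same vertex and $I=I'$.
\end{itemize}
A collection of $u$-sets which pairwise differ in one element either contains a common $(u-1)$-set or lies in a common $(u+1)$-set. For two sets both hold, and for three or more exactly one holds. This gives the kinds ($\alpha$), ($\beta$), ($\gamma$).

Collections of the same kind and size differ by a relabeling of leaves and fibers. The labeled centers vary in an irreducible variety, so such collections give the same family.
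\end{proof}

For $p,u\ge1$ the number of choices is $u+v+p$, or $1+v+p$ when ($\beta$) is omitted. For $u=0$ it is $2$. A chain has no floating curves exactly when the contracted collection is maximal. These rules give the last two columns of Table \ref{chains}.

\begin{proposition}\label{cycleprop}
The cyclic words of the surfaces $X(k,l;w_1,w_2)$ are those of Table \ref{cycles}, and the word determines the family.
\end{proposition}

\begin{proof}
By \eqref{anti} there is a boundary in which every $R_i$ is a link.

Suppose first that $n\ge5$ and that the word is not $353535$. By Lemma \ref{pattern} we may choose the fibration so that $w_1=33$ if the word contains $33$. Failing that, we take $w_1=343$, and failing that, $w_1=35353$. The word then determines a type, and hence the family.

The conditions on the type are admissibility and $e(w_1)+e(w_2)\le k+l$. Every admissible word of length $5$ or $6$ under consideration satisfies them. For $n\ge7$, Table \ref{bridges} leaves the following cases:
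\begin{itemize}
\item $w_1=33$, and $w_2$ is $m3m'$ or $53535$; or $3m3$ or $353m$ with $k+l\ge7$; or $35353$ with $k+l\ge8$;
\item the word alternates, $w_1=343$, and $w_2$ is $3m3$; or $35353$ with $k+l\ge9$;
\item $k=l=5$, $w_1=35353$, and $w_2$ is $353$ or $35353$.
\end{itemize}
These give the words in Table \ref{cycles}.

It remains to treat $n\le4$ and $353535$. A floating curve meets exactly one link, and the two form a fiber. So a surface with a floating curve has a type $(k,l;w,\es)$, where $kwl$ is the cyclic word cut at that link. In the remaining cases the types without an empty bridge are
\[
(k,l;a,a'),\qquad(5,5;3,353),\qquad(3,3;5,535),\qquad(3,5;53,53).
\]
Lemma \ref{sections}(2) gives a floating curve in each of them. Take the positions $(1,2)$, $(1,4)$, $(2,1)$ and $(1,0)$ in the two bridges, respectively, and make up the sum $k$ with separating fibers.

All cuts of $353535$ agree up to reversal. For $n\le4$ we have $e(w)\le3\le k$. So we can use the spare leaf of the empty bridge and the position $e(w)$ in $w$. This gives a floating curve meeting the next link of the boundary. By repetition every cut occurs, so the word again determines the family. Finally, each admissible word with $2\le n\le4$ has a cut in Table \ref{chains}.
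\end{proof}

It follows that a cycle has a floating curve exactly when its word can be cut to a word of Table \ref{chains}. This gives the last column of Table \ref{cycles}.

\subsection{Candidates of reduced surfaces}

\begin{proposition}\label{reduced}
A reduced surface with $n\ge2$ is open, or a cycle, or one of
\[
T(4;3,3,3),\qquad T(5;3,3,33),\qquad T(3;\fork),
\]
or a theta other than $X(5,5;33,33,33)$.
\end{proposition}

\begin{proof}
For any fibration, a leaf on a vertex of weight at least $4$ must meet a horizontal vertex. We read off the possible fibers from Table \ref{skeletons} using this rule.

With two sections, a special fiber is one of the bridges
\[
3,\quad33,\quad343,\quad434,\quad3534,\quad35353,\quad53535,
\]
or one of the following four \emph{side fibers}:
\begin{itemize}
\item weights $43$, $533$ or $5353$ on the skeletons $22$, $333$ or $3352$, where both sections meet leaves of the first vertex; here $e=2$;
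\item weights $353$ on the skeleton $242$, where the sections meet leaves of an end vertex and of the middle vertex; here $e=3$.
\end{itemize}
A side fiber has $\delta-e\ge2$. It contains a vertex $V$ of weight at least $4$ linked to a section, say $C_2$, which therefore has weight $l=3$. All ordinary fibers are separating, and they occur only if $k=l=3$.

\noindent\textbf{Case 1: some good fibration has two sections and at least two special fibers.}
Choose one with $k+l$ maximal.

Suppose that it has a side fiber. By \eqref{eform}, the only other special fiber is a bridge $w$. Starting at $C_2$ and continuing along $w$, the weights begin with $33$, $343$ or $35353$. Lemma \ref{pattern}(2) gives a new fibration whose sections are $V$ and the vertex following this subword. The rest of the cycle through the two old fibers lies in a second new fiber. That fiber is special, since there are no floating curves.

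If $k=3$, the sum of the weights of the sections has increased. If $k\ge4$, the side fiber is the last one in the list and $V$ has weight $5$, so the sum has increased when $k=4$. If $k=5$, then $e(w)=5$ and $w=35353$, and both new sections have weight $5$. In each case maximality is contradicted.

So all special fibers are bridges, and by \eqref{eform} there are two or three. Two bridges give a cycle. Suppose that there are three. Then $\sum e(w_j)=k+l$; this holds also for $k=l=3$, as each $e(w_j)\ge2$. If $w_1=3$ and $e(w_2)=k-1$, the positions $(1,k-1,0)$ give a floating curve. The remaining partitions of $k+l$ are
\[
\begin{array}{c|c|c|c|c}
(k,l)&(3,5)&(4,4)&(4,5)&(5,5)\\ \hline
e&(2,3,3)&(2,2,4)&(3,3,3),\ (2,2,5)&(3,3,4),\ (2,3,5).
\end{array}
\]
By admissibility, the bridges here with $e=2,3,4,5$ are $3$, $33$, $343$, $35353$. For $(2,2,5)$ the positions $(1,0,3)$ give a tail on a vertex of weight $5$. The other five cases are thetas.

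\noindent\textbf{Case 2: Case 1 fails, and some good fibration has two sections.}
If there is no special fiber, or just one bridge, then $X$ is open by \eqref{anti}. If there is one side fiber, then there are at least three separating fibers. Two tails on $C_2$ and its link to $V$ give a fibration with $d=1$, by Lemma \ref{pattern}(1). So we are in the next case.

\noindent\textbf{Case 3: Case 1 fails, and some fibration has $d=1$.}
Let $k$ be the weight of the section. Then $k\le5$, and there are no ordinary fibers. The possible fibers are listed below, with the weights read from the section. The number $\ell$ is the largest position of a vertex.
\[
\begin{array}{c|c|c|c|c|c}
\text{weights}&3&33,\ 433,\ 5343,\ 53534&343,\ 3533,\ 4353&35353&\fork\\ \hline
\ell&1&2&3&4&2\\
\delta&3&4&5&6&5
\end{array}
\]

We claim that $\ell+\ell'\le k$ for any two singular fibers. Otherwise Lemma \ref{sections}(1) gives a link between vertices of these fibers, and so a cycle of at least $k+2$ vertices. If its word were $353535$, then $k=3$ and both fibers would begin with weight $5$. Each would contribute $2$, $4$ or $5$ vertices, and two such numbers never add up to $5$. So Lemma \ref{pattern}(3) puts us in Case 1. This proves the claim.

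Suppose that there are at most two singular fibers, and that neither is $\fork$. With two fibers $F_1,F_2$, choose the centers in $\F_k$ so that the chains arise from nodes of $\sigma+F_1+F_2+\sigma_\infty$. With one fiber, use $\sigma+F_1+S$ for a general $S\in|\sigma_\infty+F|$. We obtain a boundary with a component of square $k-\ell-\ell'\ge0$ or $k+2-\ell>0$. It survives on the general pair of this type, so $X$ is open.

Suppose that there are at least three singular fibers. By \eqref{hform}, $\sum\delta\le k+6$. The fiber $\fork$ needs $k=3$, so it does not occur. Apart from $T(4;3,3,3)$ and $T(5;3,3,33)$, the possibilities are the following. Each is excluded by Lemma \ref{sections}(1).
\[
\begin{array}{c|c|c|l}
k&\text{fibers}&\text{positions}&\text{resulting curve}\\ \hline
3&3,3,3&(2,2,0)&\text{floating}\\
4&3,3,33&(2,0,3)&\text{floating}\\
5&3,3,3&(2,2,2)&\text{floating}\\
5&3,33,33&(0,3,3)&\text{floating}\\
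5&3,3,343\ \text{ or }\ 3,3,3533&(2,2,2)&\text{tail on weight $4$ or $5$}
\end{array}
\]

Finally suppose that $\fork$ occurs, so that $k=3$. If it is the only singular fiber, we get $T(3;\fork)$. Otherwise the other one is $3$. Its vertex and the section form a word $33$. Lemma \ref{pattern}(2) then gives a fibration with $d=1$ whose section has weight $5$, and this has been treated.
\end{proof}

\subsection{Candidates of blow-ups}

\begin{proposition}\label{nofloat}
A surface with $n\ge2$ and no floating curves occurs in the list of Theorem \ref{main}.
\end{proposition}

\begin{proof}
By Lemma \ref{basic}(3), $Y$ is obtained from a reduced surface by blowing up points of vertices. These points lie on no $(-1)$-curve. So links persist, and the weights at their ends must stay admissible. Floating curves persist too, so no intermediate surface has one.

Such blow-ups take open surfaces to open surfaces, since general centers avoid the nodes of the boundary. They take cycles to cycles. Propositions \ref{chainprop} and \ref{cycleprop} deal with these.

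On $T(4;3,3,3)$ only the section can be blown up, and this creates a floating curve. On $T(3;\fork)$ no vertex can be blown up. On $T(5;3,3,33)$ only the last vertex can be, and this gives $T(5;3,3,3a)$.

For the five reduced thetas, the admissible blow-ups at one point are $X(5,5;33,33,33)$ and the following. The indicated positions give a floating curve by Lemma \ref{sections}(2).
\[
\begin{array}{c|c||c|c}
X(4,5;3,33,33)&(1,3,0)&X(5,4;3,3,343)&(1,0,4)\\
X(3,5;3,43,33)&(2,1,0)&X(4,4;3,3,353)&(2,0,2)\\
X(5,5;33,33,353)&(3,0,2)&&
\end{array}
\]
No vertex of $X(5,5;33,33,33)$ can be blown up.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cand}]
It remains to show that the list is closed under those blow-ups at a smooth point which are del Pezzo. Such a blow-up lowers $h$ and $K_X^2$ by one. It adds one ordinary fiber to a good fibration, so its family is determined by the original family.

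The blow-up of $X(k,l)$ is the chain $X(k,l;\es)$. The blow-up of a chain with $b\ge1$ is a chain with $b-1$. The blow-up of $X(k,l;w)$ is the cycle $X(k,l;w,\es)$. A surface with $h=0$ cannot be blown up.

Suppose that a cycle can be blown up. Then $n_3/3-n_5/5>1$, so $n_3\ge4$. If the word does not contain $333$, Lemma \ref{pattern} gives a fibration with two sections of weights at least $4$. The fiber through the center would become a forbidden link. So the word contains $333$. The words of Table \ref{cycles} satisfying these two conditions are the sixteen in (5).

The tripods of degree greater than one are $T(3;\fork)$, of degree $19/5$, its first two blow-ups, and $T(5;3,3,33)$. Consider a blow-up of the last one. The positions $(1,2,2)$, together with position $1$ in the new fiber, give a link from the vertex of the first fiber to the last vertex of the third. Apply Lemma \ref{pattern}(2) to the two vertices of the third fiber, using this link. The resulting type is $(5,3;33,3,\es)$. So the surface is a blow-up of the cycle $33335$, which is in (5).
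\end{proof}

\section{Constructions of del Pezzo surfaces}\label{sec5}

Each type in the list is realized by some pair $(Y,C)$, obtained by blowing up $\F_k$. The type is preserved by small deformations of the pair. So we can use Lemma \ref{ample} to prove existence.

\subsection{Surfaces with $h>0$}

For $X(k,l;w_1,\dots,w_r)$ with $r\le2$, formula \eqref{anti} gives a boundary. Admissibility shows that $L\cdot R_i>0$, so Lemma \ref{ample} applies to \eqref{Lbd}. This constructs $X(k,l)$, the cycles, and the chains with $b=0$. The other chains follow from Lemma \ref{basic}(3).

For the tripods, write $-K_{\F_k}\sim2\sigma+(k+2)F$. Give the coefficient $1$ to an ordinary fiber, $2$ to a fiber of shape $3$, and $3$ to a fiber of shape $3a$. The contributions of these fibers to $-K_Y$ are then
\[
E_0,\qquad 2E_0+V_1,\qquad 3E_0+2V_1+2E_1+V_2 ,
\]
respectively. So Lemma \ref{ample} applies whenever the coefficients add up to $k+2$.

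This constructs $T(4;3,3,3)$ and $T(5;3,3,3a)$. It also gives a surface with $k=5$, three fibers of shape $3$ and one ordinary fiber. That surface has $h=1$, weights $3,3,3,5$, and three links at one vertex. By Theorem \ref{cand} it is $T(3;\fork)$ blown up at three points. Contraction gives the remaining tripods.

\subsection{Surfaces with $h=0$}

The triples $(n_3,n_4,n_5)$ of the 22 candidates in (4) and (5) are pairwise distinct. They are the triples
\begin{equation}\label{triples}
\begin{gathered}
(4,3,0),\ (4,1,1),\ (5,2,0),\ (5,2,1),\ (5,1,2),\ (5,0,3),\\
(6,0,0),\ (6,1,1),\ (6,1,2),\ (6,0,3),\ (6,0,4)
\end{gathered}
\end{equation}
and those obtained from them by lowering $n_4$. By Theorem \ref{cand}, it suffices to find one del Pezzo surface with $h=0$ for each triple. By \cite{ACC16}, any $\frac14(1,1)$-point can be smoothed without changing the other points or $K_X^2$, and hence without changing $h$. So only the triples \eqref{triples} are needed.

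\medskip
\noindent\textbf{Triples $(6,0,0)$, $(5,2,0)$, $(6,1,1)$, $(6,1,2)$, $(6,0,3)$.}
Take the type $(k,l;33,33,w)$, where $(k,l;w)$ is respectively
\[
(3,3;\es),\quad(4,4;3),\quad(4,5;33),\quad(5,5;343),\quad(5,5;353).
\]
By \eqref{anti}, $L+F$ is the sum of $\sum(2/k_i)C_i$ and the links of the three bridges. A bridge $33$ is the fiber $E_0+V_1+2E_1+V_2+E_2$. Subtracting half of each of the two such fibers leaves an effective divisor containing every vertex. Lemma \ref{ample} applies.

\medskip
\noindent\textbf{Triples $(4,3,0)$, $(5,0,3)$.}
In $\pr^1\times\pr^1$ take $r=4$ or $5$ lines of one ruling and three lines of the other. Blow up the $3r$ intersection points. The first lines become vertices $A_i$ of weight $3$, the others become vertices of weight $r$, and $h=0$. If $F$ is the class of the second ruling, then
\[
L\equiv\Bigl(\frac2r-\frac13\Bigr)\sum A_i+\Bigl(\frac6r-1\Bigr)F .
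\]
Write $F$ as the average of its three singular fibers and apply Lemma \ref{ample}.

\medskip
\noindent\textbf{Triples $(5,1,2)$, $(5,2,1)$.}
By Theorem \ref{cand}, the surface just found for $(5,0,3)$ is a blow-up of the cycle $X(5,3;33,3535)$. The separating fiber and the spare leaf of this cycle give disjoint tails on two vertices of weight $5$. Contract one or both.

\medskip
In the last two cases we exhibit an effective divisor $\Theta$ such that $\Theta\cdot L=L^2>0$ and $\Theta-L$ has degree zero on each component of $\Theta$. Then $(\Theta-L)\cdot L=(\Theta-L)^2=0$. So $\Theta\equiv L$ by the Hodge index theorem.

\medskip
\noindent\textbf{Triple $(4,1,1)$.}
Take the type $(4,5;3,3,33)$, for which $L^2=2/15$. In $\F_4$ take a section $y=f$, where $f$ has simple zeros at the three bridges and at one general point. Choose the centers of the two spare leaves on this section. It becomes a link from $C_2$ to the first vertex of the bridge $33$.

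Now $C_2$ is joined by disjoint links $E_1,\dots,E_4$ to all four vertices $A_i$ of weight $3$. Put
\[
\Theta=\tfrac25C_2+\tfrac16\sum A_i+\tfrac12\sum E_i .
\]
It has degree $0$ on the vertices and $1/15$ on each $E_i$, and $\Theta\cdot L=2/15$. The only vertex outside its support is $C_1$, so Lemma \ref{ample} applies.

\medskip
\noindent\textbf{Triple $(6,0,4)$.}
Take the type $(5,5;3,33,35353)$, for which $L^2=1/5$. The two sections and the first and third bridges form a cycle $35353535$. Let $A,A'$ be the vertices of the second bridge.

There is only one spare leaf, so the construction in Lemma \ref{sections}(2) gives $(-1)$-curves without any ampleness assumption. The positions $(1,1,3)$ and $(1,2,2)$ give two disjoint links. Counting these, each of the four vertices of weight $5$ is linked once to $A$ or $A'$. Define $\Theta$ by the following coefficients:
\begin{itemize}
\item $2/7$ on these four links;
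\item $1/7$ on the eight links of the cycle and on the link between $A$ and $A'$;
\item $4/35$ on the vertices of weight $5$, $5/21$ on $A$ and $A'$, and $2/21$ on the other vertices.
\end{itemize}
Then $\Theta$ has degree $0$ on the vertices, $1/3$ on the link between $A$ and $A'$, and $1/15$ on the other twelve links. Also $\Theta\cdot L=1/5$. Lemma \ref{ample} applies.

\section{Distinction of del Pezzo surfaces}\label{sec6}

\begin{proof}[Proof of Theorem \ref{main}]
By Sections \ref{sec4} and \ref{sec5}, it remains to separate the entries and to identify those without floating curves. By Lemma \ref{const}, the configuration of negative curves is an invariant of a family. In particular, so is the weighted graph formed by the vertices and links.

For $n=1$, the weight, the degree and the presence of floating curves separate the entries. For $h=0$, the triples $(n_3,n_4,n_5)$ do so.

Let $n\ge2$ and $h>0$. When there is a boundary, it contains every link. So the graph has no edges for $X(k,l)$, is a path for a chain, and is a cycle for a cycle. In each case it recovers the word. The graph of a tripod has a vertex with three neighbors, and the eight tripods differ in their weights or in $h$.

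Consider two chains with the same word. The number $b=h-2$ is an invariant. The del Pezzo blow-ups, at $b$ ordered points, of the members of one family form a connected family. They are surfaces $X(k,l;w)$ with $b$ marked floating sections. By \eqref{anti}, the fibration of $X(k,l;w)$ is determined by its vertices and links, up to exchanging the two sections. So the kind ($\alpha$), ($\beta$) or ($\gamma$) of the marked collection is an invariant, up to reversal of a palindrome. Reversal replaces each $I$ by its complement. This is exactly the identification made in Notation \ref{nota}.

Finally, a surface has a floating curve exactly when it is a blow-up of another surface in the list. All such blow-ups were determined in the proof of Theorem \ref{cand}. The six thetas and the five tripods $T(4;3,3,3)$, $T(5;3,3,3a)$, $T(3;\fork)$ are not among them. With Tables \ref{chains} and \ref{cycles}, this gives $67+32+5+6=110$ families.
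\end{proof}

\begin{proof}[Proof of Corollary \ref{qG}]
The point $\frac1k(1,1)$ has a $\Q$-Gorenstein smoothing for $k=2,4$, and it is $\Q$-Gorenstein rigid otherwise. By \cite{ACC16}, the miniversal $\Q$-Gorenstein deformation of a del Pezzo surface with cyclic quotient singularities has a smooth base. The fibers with only rigid singularities lie over the complement of a proper analytic subset. This complement is connected, and the deformation is equisingular over it.

So each surface determines one equisingular family with rigid singularities. By openness of versality, this family is constant in $\Q$-Gorenstein deformations. This proves the bijection. The families with $n_4=0$ in (1)--(5) number $80$, $23$, $6$, $3$ and $8$, respectively.
\end{proof}

\end{document}
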